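\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\cf{\check f}
\def\N{\mathsf N}
\def\SS{\mathsf S}
\def\X{\mathsf X}
\def\Sn{\mathfrak S_n}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Flags}{\mathit{Flag}}

\begin{document}

\title[Eigenlines and Hessenberg varieties]{Eigenlines and the cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a Hessenberg function. Abe, Harada, Horiguchi and Masuda found a presentation of the rational cohomology ring of the regular nilpotent Hessenberg variety $\Hess(\N,h)$, and identified this ring with the $\Sn$-invariant part of the cohomology of the regular semisimple Hessenberg variety $\Hess(\SS,h)$. We give a short proof of both theorems. A regular matrix has only finitely many eigenlines. This produces a nowhere-zero section of a vector bundle, and the vanishing of its top Chern class gives the relations for $\N$ and $\SS$ at once. The presentation then follows from duality for complete intersections and an elementary count, with no equivariant cohomology, no hyperplane arrangements and no earlier results on Hessenberg varieties. We also deduce the equivariant presentation.
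\end{abstract}

\maketitle

\section{Introduction and statement of the results (Theorems A and B)}

Hessenberg varieties were introduced by De Mari, Procesi and Shayman \cite{DPS}. They include the flag variety, the Peterson variety and the permutohedral toric variety, and their cohomology is tied to hyperplane arrangements \cite{AHMMS} and to chromatic quasisymmetric functions \cite{SW,BC}. Much of the work on their cohomology rings, surveyed in \cite{HH}, starts from two theorems of Abe, Harada, Horiguchi and Masuda \cite{AHHM}. The aim of this paper is to prove these two theorems simply.

We first state them. Cohomology has rational coefficients throughout, and $[n]:=\{1,\dots,n\}$. A \textbf{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(j)\ge j$ for all $j$. Write $\Flags(\C^n)$ for the variety of complete flags $V_\bullet=(V_1\subset\dots\subset V_n=\C^n)$. The \textbf{Hessenberg variety} of an $n\times n$ complex matrix $\X$ is
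\[
\Hess(\X,h):=\{V_\bullet\in\Flags(\C^n)\mid \X V_j\subset V_{h(j)}\text{ for all }j\in[n]\}.
\]
Let $E_i$ be the tautological bundle with fiber $V_i$, and put $\tau_i:=c_1(E_i/E_{i-1})$. We use the same symbols for all their restrictions and pullbacks. In $\Q[x_1,\dots,x_n]$, graded by $\deg x_i=2$, define
\begin{equation}\label{eq:f}
\cf_{i,j}:=\sum_{k=1}^j x_k\prod_{\ell=j+1}^i(x_k-x_\ell)\quad(1\le j\le i\le n),
\qquad
\check I_h:=(\cf_{h(j),j}\mid j\in[n]).
\end{equation}
Empty products are equal to $1$.

\begin{theoremA*}[\cite{AHHM}]
Let $h$ be a Hessenberg function and $\N$ a nilpotent matrix with a single Jordan block. Then $H^*(\Flags(\C^n))\to H^*(\Hess(\N,h))$ is surjective, and $x_i\mapsto\tau_i$ defines an isomorphism of graded $\Q$-algebras
\[
\Q[x_1,\dots,x_n]/\check I_h\ \cong\ H^*(\Hess(\N,h)).
\]
\end{theoremA*}

The second theorem involves Tymoczko's action of the symmetric group $\Sn$, whose definition we recall in Section~\ref{sec:B}.

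\begin{theoremB*}[\cite{AHHM}]
Let $h$ and $\N$ be as above, and let $\SS$ be a matrix with $n$ distinct eigenvalues. There is exactly one homomorphism of graded $\Q$-algebras
\[
\mathcal A\colon H^*(\Hess(\N,h))\to H^*(\Hess(\SS,h))
\]
compatible with the two restriction maps from $H^*(\Flags(\C^n))$. It is an isomorphism onto $H^*(\Hess(\SS,h))^{\Sn}$.
\end{theoremB*}

Next we describe the existing proofs. In \cite{AHHM}, Theorem A is deduced from a circle-equivariant version. The hardest step is to show that the relations hold. It is done at each fixed point, by an induction on Hessenberg functions that starts from the known case of the Peterson variety \cite[Sections 4, 5 and Appendix]{AHHM}. The proof continues with Mbirika's computation of the Betti numbers \cite{Mb} and a localization argument. For Theorem B the relations are established a second time, by GKM theory. Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} gave another proof, valid in every Lie type. Besides equivariant cohomology and GKM theory, it uses the freeness of ideal arrangements, a count of their chambers, and Saito's criterion. Finally, the nilpotent and semisimple cases can be compared through the local invariant cycle theorem, as in the work of Brosnan and Chow \cite{BC} and of B\u alibanu and Crooks \cite{BaCr}. This covers more general matrices, but does not by itself give the presentation.

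Our proof is specific to type A. Call $\X$ \textbf{regular} if all its eigenspaces are lines; both $\N$ and $\SS$ are regular. There are three steps.
\begin{enumerate}
\item For every regular $\X$, the relation $\cf_{h(j),j}=0$ holds on $\Hess(\X,h)$, because a certain vector bundle over $\PP(E_j)$ has a nowhere-zero section.
\item The resulting map $\Q[x_1,\dots,x_n]/\check I_h\to H^*(\Hess(\X,h))$ is injective, because its source satisfies Poincar\'e duality and the top power of a hyperplane class survives.
\item For $\X=\N$, source and target both have dimension $\prod_j(h(j)-j+1)$.
\end{enumerate}
These steps prove Theorem A. Since the first two also apply to $\SS$, only a short averaging argument is left for Theorem B.

Step (1) is the main new point. Its closest precedent known to us is the proof by Abe, Horiguchi, Kuwata and Zeng \cite{AHKZ} of the quadratic relations on the Peterson variety, which uses pairs of sections of line bundles with no common zero. The other steps owe more to earlier work. Testing injectivity in the top degree of a Poincar\'e duality algebra is the device used for Theorem B in \cite[Section 10]{AHHM}, and similar arguments appear in \cite{AHMMS}; here it serves for Theorem A as well. Lemmas~\ref{lem:zero} and~\ref{lem:invariants} come from \cite{AHHM}, and the total Betti number in step (3) is known from \cite{Ty06,ST,Mb}. We prove all of these in full.

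Section~\ref{sec:background} lists the textbook facts that we need, and Sections~\ref{sec:relations}--\ref{sec:count} carry out the three steps. In Section~\ref{sec:equivariant}, which is not used elsewhere, we recover the equivariant version of Theorem A. Theorem B is proved in Section~\ref{sec:B}.

\section{Background and notation}\label{sec:background}

In this section we fix notation and state three standard facts, none of which concerns Hessenberg varieties. Fix a Hessenberg function $h$ and put
\[
A_h:=\Q[x_1,\dots,x_n]/\check I_h,\qquad d:=\sum_{j=1}^n(h(j)-j).
\]
Identify $\Flags(\C^n)$ with $\mathrm{GL}(n,\C)/B$, where $B$ is the group of invertible upper triangular matrices, and identify $w\in\Sn$ with the matrix sending $e_j$ to $e_{w(j)}$. Then
\begin{equation}\label{eq:H}
gB\in\Hess(\X,h)\iff g^{-1}\X g\in H(h),\qquad\text{where } H(h):=\{(a_{ij})\mid a_{ij}=0\text{ for }i>h(j)\}.
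\end{equation}
Conjugating $\X$ translates $\Hess(\X,h)$ inside the flag variety, and translations preserve the classes $\tau_i$. So we may assume that $\SS$ is diagonal, and that $\N$ has entries $1$ on the superdiagonal and $0$ elsewhere. By Borel's theorem the $\tau_i$ generate $H^*(\Flags(\C^n))$. Hence the image of the restriction to $H^*(\Hess(\X,h))$ is the subalgebra generated by the $\tau_i$.

\begin{fact}[Projective bundles {\cite[Chapter 17]{Hus}}]\label{fact:proj}
Let $E$ be a vector bundle of rank $j$ on a complex projective variety $Y$, with $c(E)=\prod_{k=1}^j(1+y_k)$ for some $y_k\in H^2(Y)$. Let $\PP(E)$ be the bundle of lines in $E$, let $L$ be its tautological line bundle, and put $z=c_1(L)$. Then $H^*(\PP(E))$ is a free $H^*(Y)$-module with basis $1,z,\dots,z^{j-1}$, and $\prod_{k=1}^j(z-y_k)=0$.
\end{fact}

Here and below, varieties may be singular or reducible.

\begin{fact}[Complete intersections {\cite[Theorems 17.4 and 21.3]{Mat}, \cite[Theorem 2.79]{Lef}}]\label{fact:ci}
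Let $g_1,\dots,g_n\in\Q[x_1,\dots,x_n]$ be homogeneous of positive degrees $2m_1,\dots,2m_n$, with no common zero in $\C^n$ other than the origin. Then $A=\Q[x_1,\dots,x_n]/(g_1,\dots,g_n)$ has dimension $m_1\cdots m_n$. It is a \textbf{Poincar\'e duality algebra} of top degree $2m$, where $m=\sum_j(m_j-1)$. That is, $A^{2m}$ is one-dimensional, and every nonzero homogeneous element of $A$ has a nonzero multiple in $A^{2m}$.
\end{fact}

\begin{fact}[Bruhat decomposition {\cite[Section 28]{Hum}}]\label{fact:bruhat}
Let $U\subset B$ be the group of unipotent upper triangular matrices. The flag variety is the disjoint union of the orbits $C_w=UwB/B$ for $w\in\Sn$, and the boundary of each orbit is a union of orbits of smaller dimension. The map $U\to C_w$, $u\mapsto uwB$, is a trivial bundle whose fiber $U\cap wUw^{-1}$ is an affine space.
\end{fact}

\section{First part of the proof of Theorem A: the relations}\label{sec:relations}

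In this section we show that the generators of $\check I_h$ vanish on the Hessenberg variety of any regular matrix.

\begin{proposition}\label{prop:relations}
Let $\X$ be regular and $j\in[n]$. Then $\cf_{h(j),j}(\tau_1,\dots,\tau_n)=0$ in $H^*(\Hess(\X,h))$.
\end{proposition}

\begin{proof}
Put $i=h(j)$. Since $\X$ has finitely many eigenlines, we can choose a linear form $\lambda\colon\C^n\to\C$ that is nonzero on each of them.

Consider the projective bundle $\PP(E_j)$ over $\Hess(\X,h)$, with tautological line bundle $L$ and $z=c_1(L)$. Its points are the pairs consisting of a flag $V_\bullet\in\Hess(\X,h)$ and a line in $V_j$. As $\X V_j\subset V_i$, the matrix $\X$ induces a bundle map $L\to E_i/L$. This is a section of the rank $i-1$ bundle
\[
F:=L^*\otimes(E_i/L),
\]
and it vanishes exactly where the line is an eigenline of $\X$. The form $\lambda$ gives a section of $L^*$ that is nonzero at all such points. So $L^*\oplus F$ has a nowhere-zero section, and its top Chern class $-z\,c_{i-1}(F)$ is zero.

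The bundle $F$ is the quotient of $L^*\otimes E_i$ by a trivial line bundle, so $c(F)=\prod_{\ell=1}^i(1+\tau_\ell-z)$. Therefore
\begin{equation}\label{eq:euler}
\sum_{k=1}^{i}\ z\prod_{\ell\in[i]\setminus\{k\}}(z-\tau_\ell)=0.
\end{equation}
By Fact~\ref{fact:proj} we have $\prod_{\ell=1}^j(z-\tau_\ell)=0$, so the terms with $k>j$ vanish. For $k\le j$ put $\delta_k:=\prod_{\ell\in[j]\setminus\{k\}}(z-\tau_\ell)$. The same relation says that $z\delta_k=\tau_k\delta_k$, so we may replace $z$ by $\tau_k$ in any factor that multiplies $\delta_k$. Thus \eqref{eq:euler} becomes
\[
\sum_{k=1}^j\Big(\tau_k\prod_{\ell=j+1}^i(\tau_k-\tau_\ell)\Big)\,\delta_k=0.
\]
Each $\delta_k$ is monic of degree $j-1$ in $z$. Taking the coefficient of $z^{j-1}$ in the basis $1,z,\dots,z^{j-1}$ gives $\cf_{i,j}(\tau_1,\dots,\tau_n)=0$.
\end{proof}

For every regular $\X$ we therefore have a homomorphism of graded $\Q$-algebras
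\[
\varphi_\X\colon A_h\to H^*(\Hess(\X,h)),\qquad x_i\mapsto\tau_i.
\]
Its image is the image of $H^*(\Flags(\C^n))$.

\section{Second part of the proof of Theorem A: injectivity}\label{sec:injective}

Our goal here is to show that $\varphi_\X$ is injective. We first check that Fact~\ref{fact:ci} applies to $A_h$. The argument follows \cite[Lemmas 4.1 and 6.8]{AHHM}, with interpolation in place of Newton's identities.

\begin{lemma}\label{lem:zero}
The origin is the only common zero of $\check I_h$ in $\C^n$. Consequently $A_h$ is a Poincar\'e duality algebra of top degree $2d$, and $\dim_\Q A_h=\prod_{j=1}^n(h(j)-j+1)$.
\end{lemma}

\begin{proof}
Writing $x_k-x_i=(x_k-x_j)+(x_j-x_i)$ in \eqref{eq:f} gives
\begin{equation}\label{eq:recursion}
\cf_{i,j}=\cf_{i-1,j-1}+(x_j-x_i)\cf_{i-1,j}\qquad(i>j),
\end{equation}
where $\cf_{i,0}:=0$. Since $h$ is nondecreasing, induction on $i$ shows that $\cf_{i,j}\in\check I_h$ whenever $i\ge h(j)$. So a common zero $a$ of $\check I_h$ satisfies, for every $j\in[n]$,
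\[
0=\cf_{n,j}(a)=\sum_{k=1}^n a_k\,q_j(a_k),\qquad\text{where } q_j(y):=\prod_{\ell=j+1}^n(y-a_\ell).
\]
(The terms with $k>j$ are zero.) The $q_j$ are monic of degrees $n-1,\dots,1,0$, so $\sum_k a_kq(a_k)=0$ for every polynomial $q$ of degree less than $n$. Given $r\in[n]$, choose such a $q$ that equals $1$ at $a_r$ and $0$ at each $a_k\neq a_r$. Then a positive integer multiple of $a_r$ is zero. Hence $a=0$.

The remaining claims follow from Fact~\ref{fact:ci}, as $\cf_{h(j),j}$ has degree $2(h(j)-j+1)$.
\end{proof}

\begin{proposition}\label{prop:injective}
The map $\varphi_\X$ is injective for every regular $\X$.
\end{proposition}

\begin{proof}
The variety $\Hess(\X,h)$ is nonempty, because $\X$ preserves some flag. By \eqref{eq:H} it is locally cut out by $\sum_j(n-h(j))$ equations in the flag variety, which has dimension $\sum_j(n-j)$. So it has an irreducible component $Z$ of dimension $m\ge d$. Let $\omega$ be the hyperplane class of a projective embedding of $\Flags(\C^n)$. Then $\langle\omega^m,[Z]\rangle=\deg Z>0$, so $\omega^d\ne0$ in $H^*(\Hess(\X,h))$.

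Since $\omega$ is a linear combination of the $\tau_i$, the map $\varphi_\X$ is nonzero, and hence injective, on the line $A_h^{2d}$. By Lemma~\ref{lem:zero}, every nonzero homogeneous ideal of $A_h$ contains this line. Thus $\ker\varphi_\X=0$.
\end{proof}

\section{Third part of the proof of Theorem A: a dimension count}\label{sec:count}

It remains to find the total Betti number of $\Hess(\N,h)$. Call $w\in\Sn$ \textbf{admissible} if
\begin{equation}\label{eq:admissible}
w^{-1}(r)\le h(w^{-1}(r+1))\qquad\text{for }1\le r<n.
\end{equation}
The space $wH(h)w^{-1}$ is defined by the vanishing of the entries $(r,s)$ with $w^{-1}(r)>h(w^{-1}(s))$. So $w$ is admissible exactly when none of these entries lies on the superdiagonal, that is, when $wB\in\Hess(\N,h)$.

The next lemma follows from Tymoczko's paving by affines \cite{Ty06}. We do not need the dimensions of the cells, and this allows a quick direct proof. It rests on the classical description of the $U$-orbit of $\N$.

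\begin{lemma}\label{lem:cells}
The cohomology of $\Hess(\N,h)$ vanishes in odd degrees, and its total dimension is the number of admissible permutations.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the affine space of strictly upper triangular matrices with all superdiagonal entries equal to $1$. We claim that
\begin{equation}\label{eq:orbit}
U\to\C^{n-1}\times\mathcal M,\qquad u\mapsto\big((u_{12},\dots,u_{1n}),\ u^{-1}\N u\big)
\end{equation}
is an isomorphism of varieties. The map is well defined, since conjugation by $U$ does not change the superdiagonal of a strictly upper triangular matrix. For $M\in\mathcal M$ we have $M^n=0$, so the equation $\N u=uM$ says exactly that the rows of $u$ are $\rho,\rho M,\dots,\rho M^{n-1}$, where $\rho$ is the first row. For any $\rho=(1,*,\dots,*)$ these rows form a matrix in $U$. This gives the inverse of \eqref{eq:orbit}.

Put $Y_w:=C_w\cap\Hess(\N,h)$. By \eqref{eq:H}, the preimage of $Y_w$ in $U$ is $\{u\mid u^{-1}\N u\in wH(h)w^{-1}\}$. Describing this preimage first by Fact~\ref{fact:bruhat} and then by \eqref{eq:orbit}, we obtain
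\[
Y_w\times\C^{a}\ \cong\ \C^{n-1}\times\big(\mathcal M\cap wH(h)w^{-1}\big)
\]
for some $a\ge0$. The right side is an affine space if $w$ is admissible, and is empty otherwise. Compactly supported cohomology satisfies $H_c^k(Y_w)\cong H_c^{k+2a}(Y_w\times\C^a)$. So for admissible $w$, the space $H_c^*(Y_w)$ is one-dimensional and lies in even degree.

Now build $\Hess(\N,h)$ by adding the $Y_w$ one at a time, in order of nondecreasing $\dim C_w$. Each partial union is closed. If $Y=Y'\sqcup Y_w$ is one step, there is an exact sequence
\[
\cdots\to H_c^k(Y_w)\to H^k(Y)\to H^k(Y')\to H_c^{k+1}(Y_w)\to\cdots.
\]
By induction all terms of odd degree vanish, and so the dimensions add.
\end{proof}

\begin{lemma}\label{lem:count}
There are $\prod_{j=1}^n(h(j)-j+1)$ admissible permutations.
\end{lemma}

\begin{proof}
Call an ordering of $\{j,\dots,n\}$ good if $a\le h(b)$ whenever $a$ immediately precedes $b$. Then $w$ is admissible exactly when $w^{-1}(1),\dots,w^{-1}(n)$ is good. Deleting $j$ from a good ordering of $\{j,\dots,n\}$ leaves a good ordering, because consecutive entries $a,j,b$ satisfy $a\le h(j)\le h(b)$. Conversely, inserting $j$ into a good ordering of $\{j+1,\dots,n\}$ gives a good ordering exactly when $j$ is put first or directly after one of $j+1,\dots,h(j)$. This gives $h(j)-j+1$ choices for each $j$.
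\end{proof}

\begin{proof}[Proof of Theorem A]
The map $\varphi_\N$ is injective by Proposition~\ref{prop:injective}. Its source and target have the same finite dimension by Lemmas~\ref{lem:zero}, \ref{lem:cells} and~\ref{lem:count}, so it is an isomorphism. Its image is that of $H^*(\Flags(\C^n))$, so the restriction map is surjective.
\end{proof}

\section{The equivariant version of Theorem A}\label{sec:equivariant}

In this section we deduce \cite[Theorem 3.3]{AHHM} from Theorem A. Here and in Section~\ref{sec:B} we use the following standard consequence of the Serre spectral sequence and the localization theorem \cite{Hsi}.

\begin{fact}\label{fact:loc}
Let a complex torus $G$ act on a projective variety $Y$ with $H^{\mathrm{odd}}(Y)=0$. Then $H_G^*(Y)$ is a free $H^*(BG)$-module, its quotient by the ideal generated by $H^2(BG)$ is $H^*(Y)$, and $H^*_G(Y)\to H^*_G(Y^G)$ is injective.
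\end{fact}

Let $T$ be the diagonal torus and $K=\{\mathrm{diag}(g,g^2,\dots,g^n)\mid g\in\C^*\}$. Write $H^*(BT)=\Q[t_1,\dots,t_n]$ and $H^*(BK)=\Q[t]$, so that $t_i$ restricts to $it$. For both groups the fixed flags are the $wB$ with $w\in\Sn$. The equivariant first Chern classes $\tau_i^T$ and $\tau_i^K$ of $E_i/E_{i-1}$ restrict at $wB$ to $t_{w(i)}$ and $w(i)t$ respectively. The group $K$ preserves $\Hess(\N,h)$, since it rescales $\N$ under conjugation. Its fixed points there are the admissible permutations.

Following \cite{AHHM}, define $f_{i,j}\in\Q[x_1,\dots,x_n,t]$ by $f_{i,0}:=0$ and
\[
f_{j,j}:=\sum_{k=1}^j(x_k-kt),\qquad f_{i,j}:=f_{i-1,j-1}+(x_j-x_i-t)f_{i-1,j}\quad(i>j\ge1).
\]
Put $I_h:=(f_{h(j),j}\mid j\in[n])$. By \eqref{eq:recursion}, setting $t=0$ in $f_{i,j}$ gives $\cf_{i,j}$.

\begin{theorem}[\cite{AHHM}]\label{thm:equivariant}
The map $H_T^*(\Flags(\C^n))\to H_K^*(\Hess(\N,h))$ is surjective, and $x_i\mapsto\tau_i^K$ defines an isomorphism of graded $\Q[t]$-algebras $\Q[x_1,\dots,x_n,t]/I_h\cong H_K^*(\Hess(\N,h))$.
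\end{theorem}

The equivariant relations are immediate from the following closed formula.

\begin{lemma}\label{lem:residue}
For $0\le j\le i\le n$, expand
\[
R_{i,j}:=\frac{(z-t)\prod_{\ell=1}^i(z-x_\ell-t)}{\prod_{k=1}^j(z-x_k)}
\]
as a Laurent series in $z^{-1}$ over $\Q[x_1,\dots,x_n,t]$. The coefficient of $z^{-1}$ is $-t f_{i,j}$.
\end{lemma}

\begin{proof}
For $j=0$ the series is a polynomial in $z$. For $i=j$ it equals
\[
(z-t)\prod_{k=1}^j\big(1-tz^{-1}-tx_kz^{-2}-\cdots\big),
\]
and the coefficient of $z^{-1}$ is $\binom j2t^2-t\sum_{k\le j}x_k+jt^2=-tf_{j,j}$. For $i>j\ge1$, the identity $z-x_i-t=(z-x_j)+(x_j-x_i-t)$ gives $R_{i,j}=R_{i-1,j-1}+(x_j-x_i-t)R_{i-1,j}$. This is the recursion defining $f_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
Let $w$ be admissible, and substitute $x_k=w(k)t$ in $R_{h(j),j}$. If $k\le j$, then by \eqref{eq:admissible} either $w(k)=1$, or $w(k)=w(\ell)+1$ for some $\ell\le h(k)\le h(j)$. So each of the distinct factors $z-w(k)t$ of the denominator occurs in the numerator, and $R_{h(j),j}$ becomes a polynomial in $z$. By Lemma~\ref{lem:residue}, the class $f_{h(j),j}(\tau_1^K,\dots,\tau_n^K,t)$ vanishes at every fixed point. It is therefore zero, by Lemma~\ref{lem:cells} and Fact~\ref{fact:loc}.

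We obtain a map $\psi\colon\Q[x_1,\dots,x_n,t]/I_h\to H_K^*(\Hess(\N,h))$ whose reduction modulo $t$ is the isomorphism $\varphi_\N$. So $\psi$ is surjective, by induction on degree. A nonzero homogeneous element of least degree in $\ker\psi$ would have the form $tr$. Then $\psi(r)=0$ because the target is free over $\Q[t]$, which contradicts minimality. So $\psi$ is an isomorphism. Finally, the generators $\tau_i^K$ and $t$ are the restrictions of $\tau_i^T$ and $t_1$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We begin by recalling how the action in Theorem B is defined. The torus $T$ preserves $\Hess(\SS,h)$, which contains every $wB$ and has no odd cohomology \cite{DPS}. By Fact~\ref{fact:loc}, a class $\alpha\in H_T^*(\Hess(\SS,h))$ is determined by its restrictions $\alpha(w)\in\Q[t_1,\dots,t_n]$ for $w\in\Sn$. Let $\Sn$ act on polynomials by $v\cdot t_i=t_{v(i)}$. \textbf{Tymoczko's action} \cite{Ty08} on $H_T^*(\Hess(\SS,h))$ is given by
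\begin{equation}\label{eq:dot}
(v\cdot\alpha)(w):=v\cdot\alpha(v^{-1}w).
\end{equation}
The action on ordinary cohomology is the one induced through the surjection $H_T^*(\Hess(\SS,h))\to H^*(\Hess(\SS,h))$.

We already know the kernel of restriction to $\Hess(\SS,h)$. The image is found by the following argument from \cite[Sections 9 and 10]{AHHM}.

\begin{lemma}\label{lem:invariants}
The image of $\varphi_\SS$ is $H^*(\Hess(\SS,h))^{\Sn}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dot}, an equivariant class $\alpha$ is invariant exactly when $\alpha(w)=w\cdot\alpha(\mathrm{id})$ for all $w$. For $P\in\Q[t_1,\dots,t_n]$, the class $P(\tau_1^T,\dots,\tau_n^T)$ restricts at $w$ to $w\cdot P$. So the invariant equivariant classes are exactly the polynomials in the $\tau_i^T$. Every invariant ordinary class has an invariant equivariant lift, obtained by averaging any lift over $\Sn$. Hence the invariant ordinary classes are exactly the polynomials in the $\tau_i$.
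\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A we may define $\mathcal A:=\varphi_\SS\circ\varphi_\N^{-1}$. This map sends $\tau_i$ to $\tau_i$, so it is compatible with the restriction maps. It is the only such map, since the $\tau_i$ generate $H^*(\Hess(\N,h))$. It is injective by Proposition~\ref{prop:injective}, and its image is $H^*(\Hess(\SS,h))^{\Sn}$ by Lemma~\ref{lem:invariants}.
\end{proof}

\end{document}
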